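\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Act}{\mathit{Act}}
\newcommand{\Dep}{\mathit{Dep}}
\newcommand{\En}{\mathit{En}}
\newcommand{\enabled}{\mathit{enabled}}
\newcommand{\st}{\mathit{st}}
\newcommand{\tab}{\mathit{tab}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\mathcal{A}}

\title{The Selection Problem of Partial-Order Reduction: Matching the Best Stubborn Sets in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Partial-order reduction explores only a stubborn set of actions in each state.
A state usually has many stubborn sets, and the choice between them can change the size of the reduced state space exponentially.
We show that one algorithm can compete with all choices at once.
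For a system of size $n$, let $N$ be the size of the smallest state space that any selection of guard-based stubborn sets and sleep sets produces.
Without knowing $N$ or the selection, our algorithm finds all deadlocks in deterministic time $(nN)^{O(\log N+w)}$.
The structural parameter $w$ is zero for every network of acyclic components, and constant for rings and trees of arbitrary components.
A similar bound holds for LTL$_{-X}$ model checking of divergence-free systems.
Under the exponential time hypothesis, the logarithmic exponent is optimal up to a $\log\log$ factor among algorithms that return either a stubborn-set reduction or a certificate of the kind that ours returns.
\end{abstract}

\section{Introduction}
Many executions of a concurrent system differ only in the order of independent actions.
\emph{Partial-order reduction} (POR) exploits this by exploring a subset of the enabled actions in each state: a \emph{stubborn}~\cite{Valmari1991}, \emph{persistent}~\cite{Godefroid1996} or \emph{ample}~\cite{Peled1993} set.
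Much of the theory of POR concerns the conditions under which such a subset is correct.
For LTL without the next operator (LTL$_{-X}$), conditions were proposed in~\cite{Valmari1992} and repaired by Neele, Valmari and Willemse~\cite{NVW2020,NVW2021}.

These conditions say which sets may be used, but not which ones should be.
We call this the \emph{selection problem}.
A choice pays off when it makes paths meet in a common state, and that may happen much later and depend on the choices in many other states.
Tools therefore rely on heuristics.
To our knowledge, no stateful method has a subexponential guarantee relative to the best selection on any broad class of systems.
Valmari and Hansen~\cite{VH2011} study what can be optimised within one state.
Optimal stateless methods~\cite{Abdulla2017,TruSt2022} visit one execution per equivalence class, which can be exponentially more than the number of states.
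Herbreteau, Larroze-Jardin\'e and Walukiewicz~\cite{HLW2025} ask whether stateful POR has an optimality principle of its own.
They prove that the smallest transition system representing all executions cannot be approximated polynomially, unless $\mathrm{P}=\mathrm{NP}$.

We obtain a positive answer by comparing with the smallest reduction that a given, efficiently checkable set of stubborn set rules can justify.
Let $N$ be its size, and let $n$ be the size of the system.
The selection that achieves $N$ may depend on the history, use sleep sets and take unlimited time to compute.
We prove three results.
\begin{itemize}
\item All deadlocks can be found in time $(nN)^{O(\log N+w)}$, together with a certificate that none is missing (Theorem~\ref{thm:main}).
Here, $w$ is a variant of treewidth that only counts components with cycles.
\item For systems without invisible cycles, LTL$_{-X}$ model checking has a similar bound, relative to the best reduction that satisfies the usual visibility conditions (Theorem~\ref{thm:ltl}).
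\item Under the exponential time hypothesis (ETH), neither such a certificate nor a stubborn-set reduction can be found substantially faster, even if $w=0$ (Theorem~\ref{thm:lower}).
\end{itemize}
For instance, if some selection reduces a family of ring protocols to polynomially many states, then our algorithm checks that family for deadlocks in quasi-polynomial time.
Without this assumption, the problem is PSPACE-hard.

The algorithm does not find the best reduction, and need not visit its states.
It collects a dictionary of executions, and abandons an execution if the dictionary offers a smaller replacement for a part of it.
We show that a severely restricted search either finishes the verification, or finds an execution that passes, \emph{after reordering}, through a piece of the best reduction that improves on what was known.
A halving argument bounds the number of improvements.

Section~\ref{sec:prelim} recalls traces and stubborn sets, and Section~\ref{sec:problem} states the main theorem.
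Its proof takes up Sections~\ref{sec:search} and~\ref{sec:compare}.
We treat LTL$_{-X}$ in Section~\ref{sec:ltl} and the lower bound in Section~\ref{sec:lower}.
Earlier work is discussed in Section~\ref{sec:related}, and open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}
The following model includes synchronising automata, bounded Petri nets and programs with shared variables.
Choices are modelled by distinct actions.

\begin{definition}
A \emph{system} has a finite set $P$ of components and a finite set $\Act$ of actions.
A state $s$ gives each component $p$ a value $s[p]$ from a finite set.
There is an initial state $\hat s$ and a deterministic transition relation $s\tr{a}t$.
Every action $a$ has a non-empty \emph{write set} $W(a)\subseteq P$, and there is a symmetric \emph{dependency} relation on actions, such that:
\begin{itemize}
\item if $s\tr{a}t$ and $p\notin W(a)$, then $s[p]=t[p]$;
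\item if $W(a)\cap W(b)\neq\emptyset$, then $a$ and $b$ are dependent; and
\item if $a$ and $b$ are independent, then $s\tr{ab}t$ iff $s\tr{ba}t$, and $s\tr{ab}$ whenever both $s\tr{a}$ and $s\tr{b}$.
\end{itemize}
\end{definition}

We write $\Dep(a)$ for the set of actions dependent on $a$, and $\enabled(s)$ for the set of actions $a$ with $s\tr{a}$.
A state is a \emph{deadlock} if it enables nothing.
Throughout, $m=|\Act|$, and $n\geq 2$ is the size of a description of the system, say by circuits.
Thus $m\leq n$, and transitions can be computed in time polynomial in $n$.
A single component may have exponentially many values.
Logarithms are binary.

\subsection{Traces}
A \emph{trace} is a finite sequence of actions, taken up to swapping adjacent independent actions.
We use the following standard facts~\cite{Traces1995}.
Traces form a cancellative monoid with unit $\varepsilon$.
The action occurrences, or \emph{events}, of a trace carry a partial order $\leq$, generated by the order between events with dependent actions.
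The prefixes of a trace correspond to its downward closed sets of events.
Finally, a trace is determined by its projections on the sets $\{a,b\}$ with $a$ and $b$ dependent, where $a=b$ is allowed.

An action $a$ is \emph{initial} in a trace $\beta$ if $\beta=a\beta'$ for some $\beta'$.
An \emph{execution} is a trace $\sigma$ such that $\hat s\tr{\sigma}s$ for some $s$, and we denote this state by $\st(\sigma)$.

Fix a list of the dependent pairs $\{a,b\}$, with the singletons first.
Order words by length, and words of equal length lexicographically.
We write $\beta\prec\beta'$ if, for the first pair on which the projections of $\beta$ and $\beta'$ differ, the projection of $\beta$ is smaller.
This is a well-order on traces, since it is a lexicographic combination of finitely many well-orders.
Its least element is $\varepsilon$.
Because projections are homomorphisms,
\begin{equation}
\label{eq:order}
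\beta\prec\beta' \quad\text{implies}\quad \alpha\beta\gamma\prec\alpha\beta'\gamma .
\end{equation}

\subsection{Stubborn Sets}
We use the guard-based formulation of strong stubborn sets~\cite{Laarman2016}.
Each action has a list of \emph{guards}, which are predicates on states, and it is enabled iff all of them hold.
Each guard $g$ comes with a set $\En(g)$ that contains every action that can change $g$ from false to true.
These data are part of the system.
A set $r\subseteq\Act$ is \emph{stubborn} in $s$ if it satisfies the conditions below.
\begin{description}
\item[S0] $r$ contains an enabled action.
\item[S1] If $a\in r$ is enabled, then $\Dep(a)\subseteq r$.
\item[S2] If $a\in r$ is disabled, then $\En(g)\subseteq r$ for some guard $g$ of $a$ that is false in $s$.
\end{description}
This is the usual way to implement conditions \textbf{D0}, \textbf{D1'} and \textbf{D2} of~\cite{NVW2020}.
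A \emph{stubborn-set reduction} selects a stubborn set $r(s)$ in each state $s$ that is not a deadlock.
It consists of the states and transitions that are reachable from $\hat s$ using selected actions.

Our algorithm accesses stubborn sets only through the following interface.
Other rules can be used in their place, as long as they provide it.

\begin{definition}
A \emph{blocking test} is a polynomial-time predicate $B(s,Z)$, for states $s$ and sets $Z\subseteq\Act$, such that $B(s,Z)$ implies:
\begin{description}
\item[B1] If $s\tr{\beta}t$ and $t$ is a deadlock, then some action of $Z$ is initial in $\beta$.
\item[B2] If $Z\subseteq Z'$, then $B(s,Z')$.
\item[B3] If $s\tr{a}t$ and $a\notin Z$, then $B(t,Z\setminus\Dep(a))$.
\end{description}
\end{definition}

The \emph{stubborn test} holds for $(s,Z)$ iff there is a stubborn set $r$ in $s$ with $r\cap\enabled(s)\subseteq Z$.

\begin{lemma}
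The stubborn test is a blocking test.
\end{lemma}
\begin{proof}
Let $r$ witness the test for $(s,Z)$, and let $s\tr{a}t$ with $a\notin r$.
By \textbf{S1}, the enabled members of $r$ are independent of $a$, so they stay enabled.
The guards used in \textbf{S2} stay false.
Hence, $r$ is stubborn in $t$, with the same enabled members.
This gives \textbf{B3}, since an enabled action outside $Z$ is outside $r$.
It also shows that a path from $s$ to a deadlock contains an action of $r$, and that the first such action is enabled in $s$ and independent of all actions before it.
This gives \textbf{B1}, and \textbf{B2} is immediate.

Conditions \textbf{S1} and \textbf{S2} are preserved by unions.
The largest set that satisfies them and avoids $\enabled(s)\setminus Z$ is found by repeatedly deleting actions that violate one of them, as in Valmari's deletion algorithm~\cite{Valmari1998}.
The test holds iff this set satisfies \textbf{S0}.
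\qed
\end{proof}

\section{The Selection Problem}
\label{sec:problem}
It is well known that small stubborn sets need not give small state spaces.

\begin{example}
Take $h$ independent components with values $0,\dots,3$, all initially $0$.
In each of them, one action leads from $0$ to $1$ and one from $0$ to $2$.
Three actions lead from $1$ to $3$, and three from $2$ to $3$.
The actions of any unfinished component form a stubborn set.
Finishing the components one by one gives $3h+1$ states.
Always selecting a set with the fewest enabled actions gives more than $2^h$ states.
\qed
\end{example}

We want to compete with every selection, including those that use sleep sets~\cite{Godefroid1996} or treat a state differently on different visits.
Fix a blocking test $B$.

\begin{definition}
\label{def:exploration}
An \emph{exploration} is a finite rooted graph.
Each vertex $v$ has a state $s_v$, a \emph{sleep set} $Z_v\subseteq\Act$ and a list of outgoing edges $(a_1,v_1),\dots,(a_h,v_h)$ with distinct actions, such that:
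\begin{itemize}
\item the root has state $\hat s$ and an empty sleep set;
\item $s_v\tr{a_i}s_{v_i}$ and $Z_{v_i}\subseteq(Z_v\cup\{a_1,\dots,a_{i-1}\})\setminus\Dep(a_i)$ for all $i$; and
\item $s_v$ is a deadlock or $B(s_v,Z_v\cup\{a_1,\dots,a_h\})$ holds.
\end{itemize}
\end{definition}

Explorations may contain cycles.
Every stubborn-set reduction is an exploration for the stubborn test, with all sleep sets empty.

Next, we define the parameter $w$.
An \emph{architecture} of a system is an undirected graph $H$ on $P$ in which $W(a)\cup W(b)$ induces a connected subgraph for all dependent $a$ and $b$, including $a=b$.
A component $p$ is \emph{monotone} if its values have a partial order such that $s[p]\leq t[p]$ for all reachable transitions $s\tr{a}t$.
In other words, its only cycles are self-loops.

\begin{definition}
A \emph{decomposition} consists of an architecture $H$, a set $A$ of monotone components and a tree decomposition of $H-A$.
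The maximal connected subsets of $A$ in $H$ are called \emph{clusters}.
For each cluster, its neighbours outside $A$ must lie in a common bag.
The \emph{width} $w$ is the size of the largest bag.
\end{definition}

\begin{example}
A network of acyclic automata has width $0$, however they synchronise: take $A=P$ and one empty bag.
The same holds for straight-line threads that share arbitrary variables, locks and channels.
Indeed, each shared object becomes monotone if it also counts the writing instructions executed on it.
These counts are determined by the program counters, so explorations do not change.

For arbitrary components that synchronise with their neighbours, trees have width at most $2$ and rings at most $3$.
Any number of arbitrary processes that communicate through $g$ shared objects have width at most $g+1$.
Deadlock detection is NP-hard for width $0$ (see Section~\ref{sec:lower}).
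It is PSPACE-hard for width $2$, because a line of automata can simulate a Turing machine with bounded tape.
\qed
\end{example}

We regard the decomposition as part of the description of the system.

\begin{theorem}
\label{thm:main}
For every blocking test, there is a deterministic algorithm with the following property.
Given a system with a decomposition of width $w$, it returns all reachable deadlocks, each with an execution that leads to it, in time
\[
(nN)^{O(\log N+w)}
\]
whenever the system has an exploration with at most $N$ vertices, $N\geq2$.
Neither $N$ nor the exploration is given to the algorithm.
\end{theorem}

\section{Searching with a Dictionary}
\label{sec:search}
Everything in this section applies to arbitrary systems.
The decomposition will be needed only to compare two explicitly given executions.

\subsection{Search Trees}
A \emph{node} is a pair $x=(\sigma,Z)$ of an execution and a sleep set.
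An action $a$ is \emph{available} at $x$ if $a\in\enabled(\st(\sigma))\setminus Z$.
Such an action can be executed or put to sleep, which gives the nodes
\[
x+a=(\sigma a,\ Z\setminus\Dep(a))
\qquad\text{and}\qquad
x-a=(\sigma,\ Z\cup\{a\}).
\]
We write $y\sqsubseteq x$ if $x$ is obtained from $y$ by zero or more of these steps.
In that case, the execution of $y$ is a prefix of that of $x$.
A \emph{search tree} is a finite binary tree of nodes in which every inner node $x$ has the children $x+a$ and $x-a$, for some available $a$.
Let $\hat x=(\varepsilon,\emptyset)$.

\begin{definition}
A \emph{dictionary} $\D$ is a finite set of executions.
An execution $\sigma$ is \emph{reducible} if there are $\sigma'\in\D\cup\{\sigma\}$ and factorisations $\sigma=\alpha\beta\gamma$ and $\sigma'=\alpha'\beta'\gamma'$ such that
\[
\st(\alpha)=\st(\alpha'),\qquad \st(\alpha\beta)=\st(\alpha'\beta')\qquad\text{and}\qquad\beta'\prec\beta .
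\]
A node $(\sigma,Z)$ is \emph{closed} if $\st(\sigma)$ is a deadlock, $B(\st(\sigma),Z)$ holds, or $\sigma$ is reducible.
A \emph{certificate} is a search tree with root $\hat x$ whose leaves are all closed, for some dictionary.
\end{definition}

The factorisations are taken in the trace monoid, so the states in which $\sigma$ and $\sigma'$ meet need not lie on the interleavings by which they were found.
If each reducible leaf is annotated with $\alpha$, $\beta$ and $\beta'$, a certificate can be validated in polynomial time.

\begin{lemma}
\label{lem:sound}
In a certificate, every reachable deadlock is the state of a leaf.
\end{lemma}
\begin{proof}
Let $\tau$ be the $\prec$-least execution that leads to the deadlock.
Say that $(\sigma,Z)$ \emph{admits} $\tau$ if $\tau=\sigma\eta$ and no action of $Z$ is initial in $\eta$.
The root admits $\tau$.
Suppose that $x=(\sigma,Z)$ admits $\tau$ and branches on $a$.
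If $a$ is not initial in $\eta$, then $x-a$ admits $\tau$.
If $\eta=a\eta'$, then $x+a$ admits $\tau$, because an action that is independent of $a$ and initial in $\eta'$ is initial in $\eta$.

Hence, some leaf $(\sigma,Z)$ admits $\tau$.
By \textbf{B1}, $B(\st(\sigma),Z)$ is false.
If $\sigma$ were reducible, $\alpha\beta'\gamma\eta$ would be an execution that leads to the same deadlock, and it would be smaller than $\tau$ by~\eqref{eq:order}.
Thus, $\st(\sigma)$ is a deadlock, and $\sigma=\tau$.
\qed
\end{proof}

The algorithm will take steps that the best exploration takes later, or not at all.
The next lemma shows that these steps do no harm.

\begin{lemma}
\label{lem:diamond}
Let $y\sqsubseteq x$.
\begin{enumerate}
\item If $y$ is closed, then so is $x$.
\item Let $a$ be available at $y$, and assume that neither $y+a\sqsubseteq x$ nor $y-a\sqsubseteq x$.
Then $a$ is available at $x$ and occurs equally often in the executions of $x$ and $y$.
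Moreover, $y+a\sqsubseteq x+a$ and $y-a\sqsubseteq x-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
No step is possible from a deadlock, steps preserve the blocking test by \textbf{B2} and \textbf{B3}, and extensions of reducible executions are reducible.
This proves the first item.

For the second, we use induction on the number of steps from $y$ to $x$.
The case $x=y$ is trivial.
Otherwise, let the first step use the action $b$ and lead to $y'$.
By assumption, $b\neq a$.
If $y'=y+b$ with $b\in\Dep(a)$, then $y'=(y-a)+b$, which the assumption also excludes.
Two cases remain.
\begin{itemize}
\item $y'=y+b$ with $b\notin\Dep(a)$. Then $y'+a=(y+a)+b$ and $y'-a=(y-a)+b$.
\item $y'=y-b$. Then $y'-a=(y-a)-b$. Furthermore, $y'+a$ equals $y+a$ if $b\in\Dep(a)$, and $(y+a)-b$ otherwise.
\end{itemize}
All these steps are possible, since independent actions do not disable each other.
In both cases, $a$ is available at $y'$ and has not been executed, and $y\pm a\sqsubseteq y'\pm a$ holds for each sign.
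In particular, neither $y'+a\sqsubseteq x$ nor $y'-a\sqsubseteq x$.
The induction hypothesis for $y'$ completes the proof.
\qed
\end{proof}

\subsection{The Algorithm}
The procedure $\Search(x,k)$ adapts the decision tree search of Ehrenfeucht and Haussler~\cite{EH1989}.
It uses a dictionary $\D$ and a bound $K$, which are fixed while it runs.
\begin{enumerate}
\item Record the execution of $x$.
If $x$ is closed, succeed.
Otherwise, if $k=0$, fail.
\item For every action $a$ that is available at $x$ and occurs fewer than $K$ times in the execution of $x$, call $\Search(x+a,k-1)$ and $\Search(x-a,k-1)$.
As soon as one call succeeds, replace $x$ by its other child for that action, and go to step~1.
\item If no call succeeds, fail.
\end{enumerate}
A successful call yields a search tree with closed leaves, rooted at the original $x$.
Define
\[
R(K)=mK(2K+1)^{\lceil\log K\rceil}.
\]
The main algorithm tries $K=2,4,8,\dots$ in turn.
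For each $K$, it starts with $\D=\emptyset$ and performs at most $R(K)+1$ \emph{rounds}.
A round calls $\Search(\hat x,\log K+2)$.
If the call fails, all executions recorded by it and by its recursive calls are added to $\D$.
If it succeeds, the algorithm returns the certificate and its deadlock leaves.
This answer is correct by Lemma~\ref{lem:sound}.

\subsection{Complexity}
The \emph{rank} of a leaf is $0$.
A tree whose two subtrees have ranks $i$ and $j$ has rank $\max(i,j)$ if $i\neq j$, and $i+1$ otherwise.
A failed search makes progress on \emph{every} search tree of small rank, in the following sense.

\begin{lemma}
\label{lem:progress}
Let $T$ be a search tree with root $y$ and rank at most $k$, whose inner nodes have executions of length less than $K$.
If $y\sqsubseteq x$ and $\Search(x,k)$ fails, then $T$ has a leaf that is not closed and whose execution is a prefix of a recorded execution.
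\end{lemma}
\begin{proof}
We use induction on $k$.
Let $x^*$ be the last value of $x$ in the call.
It is not closed, its execution is recorded, and $y\sqsubseteq x^*$.
Let $y^*$ be a deepest node of $T$ with $y^*\sqsubseteq x^*$.
If $y^*$ is a leaf, we are done by the first item of Lemma~\ref{lem:diamond}.

Otherwise, $k\geq1$ and $y^*$ branches on some action $a$.
By the second item, $a$ is available at $x^*$ and occurs fewer than $K$ times in its execution.
Hence, both calls $\Search(x^*\pm a,k-1)$ were made, and both failed.
Moreover, $y^*\pm a\sqsubseteq x^*\pm a$ for each sign.
One of the two subtrees below $y^*$ has rank at most $k-1$, and we apply the induction hypothesis to it.
\qed
\end{proof}

We now come to the central argument.
The table in its proof belongs to the analysis only; the algorithm has no access to it.

\begin{lemma}
\label{lem:rounds}
If there is an exploration with at most $K$ vertices, then at most $R(K)$ rounds with bound $K$ fail.
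\end{lemma}
\begin{proof}
Fix such an exploration $G$.
We maintain a partial table of traces $\tab(u,v)$, indexed by pairs of vertices.
Initially, $\tab(u,u)=\varepsilon$ and all other entries are undefined.
The diagonal never changes, and the following invariant holds:
\begin{quote}
if $u\neq v$ and $\tab(u,v)=\beta'$, then $\D$ contains an execution $\alpha'\beta'\gamma'$ with $\st(\alpha')=s_u$ and $\st(\alpha'\beta')=s_v$.
\end{quote}
A path of $G$ from $u$ to $v$ \emph{agrees} with the table if its trace is $\tab(u,v)$.
It is \emph{good} if all its contiguous subpaths, including itself, agree with the table.
A good path repeats no vertex, so its length is less than $K$.
We show that each failed round allows one entry to be defined or decreased, and then count the updates.

\medskip\noindent\emph{The tree of a table.}
We build a search tree $T$ in which certain paths $\pi$ from the root of $G$ have a node $y_\pi$.
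The execution of $y_\pi$ is the trace of $\pi$, and its sleep set includes $Z_v$, where $v$ is the last vertex of $\pi$.
The empty path has the node $\hat x$.
If $\pi$ is not good, $y_\pi$ is a leaf.
If $\pi$ is good, let $b_1,\dots,b_l$ be the actions on the edges of $v$ that are not in the sleep set of $y_\pi$, in their listed order.
For each $i$, we let the node $y_\pi-b_1-\dots-b_{i-1}$ branch on $b_i$, and we let $y_{\pi b_i}$ be the child that executes $b_i$.
By Definition~\ref{def:exploration}, this child has the required sleep set.
By the same definition and \textbf{B2}, the remaining node $y_\pi-b_1-\dots-b_l$ is closed.
We make it a leaf.

Different paths with nodes in $T$ have different traces.
This is clear if one extends the other.
Otherwise, their nodes lie below $x+a$ and $x-a$, respectively, for some $x=(\sigma,Z)$.
The first trace has the prefix $\sigma a$.
The second does not, because below $x-a$, the action $a$ can only be executed after another action that is dependent on it.
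Since the trace of a good path from the root is determined by its last vertex, at most $K$ good paths have nodes in $T$.

A subtree of rank at least $2$ contains a node whose children are both inner nodes.
One of these children is $y_\pi$ for a good $\pi$.
A tree of rank $i+2$ contains $2^i$ disjoint subtrees of rank at least $2$.
Hence, the rank of $T$ is at most $\log K+2$.

\medskip\noindent\emph{Updating the table.}
Suppose that the round fails.
Lemma~\ref{lem:progress} gives a leaf of $T$ that is not closed and whose execution is a prefix of a recorded execution.
This leaf is $y_\pi$ for a path $\pi$ that is not good, but becomes good when its last edge is removed.
Let $\pi'$ be the shortest suffix of $\pi$ that does not agree with the table.
It is not empty, it has length at most $K$, and all its proper subpaths agree with the table.
Say that it leads from $u$ to $v$ and has trace $\beta$.

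If $u=v$, the execution of $y_\pi$ is reducible, with itself as $\sigma'$ and $\beta'=\varepsilon$.
If $u\neq v$ and $\tab(u,v)\prec\beta$, it is reducible by the invariant.
As $y_\pi$ is not closed, we conclude that $u\neq v$, and that $\tab(u,v)$ is undefined or greater than $\beta$.
We set $\tab(u,v)=\beta$ and call $(u,v,\beta)$ an \emph{update} of length $|\beta|$.
The invariant holds again once the recorded executions are added to $\D$.

\medskip\noindent\emph{Counting updates.}
Entries only decrease, so no update occurs twice.
Let $U_j$ be the number of updates of length at most $2^j$.
Updates of length one correspond to edges of $G$, so $U_0\leq mK$.

Consider an update $(u,v,\beta)$ with $2\leq|\beta|\leq2^{j+1}$.
Split its path $\pi'$ into two non-empty parts of length at most $2^j$.
Both agree with the table just before the update.
They therefore correspond to earlier updates $(u,z,\beta_1)$ and $(z,v,\beta_2)$ that have not yet been overwritten.
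We charge $(u,v,\beta)$ to the more recent of the two.
The older one was in the table when the more recent one was made.
Given the more recent one, the older one is thus determined by the side on which it is attached and by its other end point.
Each update is consequently charged at most $2K$ times, and
\[
U_{j+1}\leq U_0+2K\,U_j\leq(2K+1)\,U_j .
\]
Every update has length at most $K$, so the number of failed rounds is at most $U_{\lceil\log K\rceil}\leq R(K)$.
\qed
\end{proof}

\begin{proposition}
\label{prop:tests}
Let a system have an exploration with at most $N$ vertices, $N\geq2$.
Then the algorithm stops after visiting $(nN)^{O(\log N)}$ nodes, whose executions have length at most $2nN$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rounds}, the algorithm stops with $K<2N$.
A sequence of steps taken by $\Search$ executes at most $mK$ actions, and puts at most $m$ actions to sleep in a row.
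Each call therefore performs step~1 at most $(m+1)(mK+1)$ times, and makes at most $2m$ recursive calls each time.
The recursion depth is $\log K+2$, so a round visits $(nK)^{O(\log K)}$ nodes.
The number of rounds obeys a bound of the same form.
\qed
\end{proof}

\section{Comparing Executions}
\label{sec:compare}
It remains to decide reducibility.
An execution can have exponentially many prefixes, so we cannot try them all.

Fix two executions $\sigma$ and $\sigma'$ of length at most $\ell$, and regard their sets of events as disjoint.
A \emph{cut} is the union of a prefix of $\sigma$ and a prefix of $\sigma'$ that lead to the same state.
For cuts $c\subseteq d$, the events of $d\setminus c$ form a factor $\beta$ of $\sigma$ and a factor $\beta'$ of $\sigma'$.
We call $(c,d)$ \emph{improving} if $\beta'\prec\beta$.
Thus, $\sigma$ is reducible iff there is an improving pair for some $\sigma'\in\D\cup\{\sigma\}$.

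\begin{lemma}
\label{lem:compare}
Given a decomposition of width $w$, each of the following can be found, or shown not to exist, in time $n^{O(1)}(\ell+2)^{O(w+1)}$:
\begin{enumerate}
\item a cut that contains one given event and omits another;
\item an improving pair.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe cuts by local constraints.
Let $E_p$ be the set of events whose action has $p$ in its write set.
It consists of a chain in $\sigma$ and a chain in $\sigma'$.
The value of $p$ after a prefix depends only on the events of $E_p$ in that prefix.
Indeed, two prefixes of one execution that agree on $E_p$ both arise from their intersection by actions that leave $p$ unchanged.
Hence, every initial segment of either chain determines a value of $p$, which can be read off from any interleaving.

A family of sets $c_p\subseteq E_p$, for $p\in P$, has the form $c_p=c\cap E_p$ for a cut $c$ iff:
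\begin{itemize}
\item[(a)] each $c_p$ consists of an initial segment of each of the two chains, and these segments determine the same value of $p$; and
\item[(b)] if $p$ and $q$ are adjacent in $H$, $e\in E_p$, $f\in c_q$ and $e\leq f$, then $e\in c_p$.
\end{itemize}
Necessity is clear.
For sufficiency, let $c=\bigcup_p c_p$.
Write sets are connected, so (b) with $e=f$ gives $c\cap E_p=c_p$.
If $e<f$ have dependent actions, then $e\in E_p$ and $f\in E_q$ for some equal or adjacent $p$ and $q$.
Hence, $c$ is downward closed by (a) and (b), and its two prefixes lead to the same state by (a).

\medskip\noindent\emph{Clusters.}
If $p$ is monotone, the solutions of (a) for $p$ are closed under union and intersection.
To see this, let $u_i$ and $u'_j$ be the values determined by segments of lengths $i$ and $j$ in the two chains.
If $(i,j)$ and $(i',j')$ are solutions with $i\leq i'$ and $j'\leq j$, then $u_i\leq u_{i'}=u'_{j'}\leq u'_j=u_i$.
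All four values are equal, so $(i,j')$ and $(i',j)$ are solutions.
The solutions of (b) are also closed under componentwise union and intersection.

Now fix $c_q$ for the neighbours $q$ of a cluster $C$, and possibly prescribe that some events are present or absent.
If the constraints that involve $C$ have a solution, they have a least and a greatest one.
The least one is computed in polynomial time as follows.
Start with empty sets.
Repeatedly add an event demanded by (b), or enlarge some $c_p$ to its least superset that satisfies (a) and the prescriptions.
Each step is forced.
There is no solution if such a superset does not exist, or if (b) demands a change to a fixed neighbour.
The greatest solution is computed dually.

No two clusters are adjacent, and the neighbours of each cluster share a bag.
The first problem thus becomes a constraint problem on the variables $c_p$ with $p\notin A$, in which every constraint concerns one bag.
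Each variable has at most $(\ell+1)^2$ values, so dynamic programming over the tree decomposition solves it in the stated time.

\medskip\noindent\emph{Improving pairs.}
We try every event $e$, and look for a pair with $e\in d\setminus c$.
The variables are now the pairs $(c_p,d_p)$ with $p\notin A$.
We require that both families satisfy (a) and (b) outside $A$, that $c_p\subseteq d_p$, and that $e\in d_p\setminus c_p$ if $e\in E_p$.
On each cluster, let $\overline c$ be the greatest solution that fits the neighbours' sets $c_q$ and omits $e$.
Let $\underline d$ be the least solution that fits their sets $d_q$ and contains $e$ wherever $e\in E_p$.
We require that both exist.

Extend $d$ to the clusters by $\underline d$, and $c$ by $\overline c\cap\underline d$.
Since $c_q\cap d_q=c_q$ for the neighbours, closure under intersection shows that this yields two cuts, the first contained in the second.
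Call the pairs obtained in this way \emph{normal}.

We claim that if there is an improving pair, then there is a normal one.
Choose an improving pair $(c,d)$ with $|d\setminus c|$ minimal, and an event $e\in d\setminus c$.
No cut lies strictly between $c$ and $d$.
Otherwise, it would split the factors as $\beta=\beta_1\beta_2$ and $\beta'=\beta'_1\beta'_2$.
Minimality would give $\beta_i\preceq\beta'_i$ for both $i$, and then $\beta\preceq\beta'$ by~\eqref{eq:order}.

Consider one cluster $C$, and define $\overline c$ and $\underline d$ from $c$, $d$ and $e$ as above.
They exist, because $c$ and $d$ themselves provide solutions.
Replacing $c$ on $C$ by $\overline c\cap d$ gives a cut between $c$ and $d$ that omits $e$, so this cut is $c$.
Dually, replacing $d$ on $C$ by $\underline d\cup c$ gives $d$.
For $p\in C$, we thus have $c_p=\overline c_p\cap d_p$ and $d_p=\underline d_p\cup c_p$, and therefore
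\[
d_p\setminus c_p=\underline d_p\setminus c_p=\underline d_p\setminus\overline c_p .
\]
The normal pair that agrees with $(c,d)$ outside $A$ has the same difference as $(c,d)$ in every component.
It has the same factors, which proves the claim.

Finally, we express improvement as a sum of local terms.
For the $i$th dependent pair $\{a,b\}$, let $\delta_i$ be $-1$, $0$ or $1$ according as the projection of $\beta'$ is smaller than, equal to or greater than that of $\beta$.
Then $\beta'\prec\beta$ iff $\sum_i2^{-i}\delta_i<0$.
There are equal or adjacent components $p\in W(a)$ and $q\in W(b)$, and $\delta_i$ is determined by $d_p\setminus c_p$ and $d_q\setminus c_q$.
For normal pairs, it is therefore a function of the variables in one bag.
Dynamic programming minimises the sum, now with at most $(\ell+1)^4$ values per variable.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tests}, the number of visited nodes, and hence the size of the dictionary, is $(nN)^{O(\log N)}$.
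To test whether a node is closed, we apply Lemma~\ref{lem:compare} at most $|\D|+1$ times, with $\ell\leq2nN$.
The total time is $(nN)^{O(\log N+w)}$, and the answer is correct by Lemma~\ref{lem:sound}.
\qed
\end{proof}

\section{LTL$_{-X}$ Model Checking}
\label{sec:ltl}
Let every state $s$ have a label $L(s)$, a set of atomic propositions that is computable in polynomial time.
Some actions that never change the label are declared \emph{invisible}; all others are \emph{visible}.
The \emph{behaviours} of the system are the label sequences of its paths from $\hat s$ that are infinite or end in a deadlock.
In the latter case, the last label is repeated forever.
We add two customary conditions on the selected sets $r(s)$, see~\cite{NVW2020}.
\begin{description}
\item[V] Either all enabled actions of $r(s)$ are invisible, or every visible action is in $r(s)$.
\item[I] If $s$ enables an invisible action, then it enables an invisible action of $r(s)$.
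\end{description}

A system is \emph{divergence-free} if every reachable cycle contains a visible action.
In that case, \textbf{V} implies the cycle condition \textbf{L} of~\cite{NVW2020}.
Any system can be made divergence-free by declaring more actions visible, as is done in static POR~\cite{Kurshan1998}.
The number $N$ below then refers to the enlarged set of visible actions.

An LTL$_{-X}$ formula is checked by means of a B\"uchi automaton for its negation.
The language of this automaton is invariant under stuttering.

\begin{theorem}
\label{thm:ltl}
Let a divergence-free system with a decomposition of width $w$ be given, together with a B\"uchi automaton $\Aut$ whose language is invariant under stuttering.
Suppose that some stubborn-set reduction that satisfies \textbf{V} and \textbf{I} has at most $N$ states, $N\geq2$.
Then one can decide, without knowing $N$, whether $\Aut$ accepts a behaviour of the system in time
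\[
(nN|\Aut|)^{O(\log(N|\Aut|)+w)} .
\]
\end{theorem}
\begin{proof}
We may assume that $\Aut$ has one initial state $\hat q$ and a rejecting sink.
Let $Q$ be its set of states.
For $J\geq1$, we build a system $M_J$ by adding a component with values $(q,j)\in Q\times\{0,\dots,J\}$, initially $(\hat q,0)$.
Invisible actions do not touch it.
Each visible action $a$ is replaced by copies $(a,q')$, for $q'\in Q$.
These have the extra guard $j<J$, whose set $\En$ is empty.
In a state $(s,q,j)$, the copy $(a,q')$ performs $a$.
It changes $q$ to $q'$ if $\Aut$ has such a transition on $L(s)$, and to the sink otherwise.
It increments $j$ if the new automaton state is accepting; we then call the event \emph{accepting}.

Dependencies and the sets $\En(g)$ are inherited by the copies, and all copies of visible actions are made mutually dependent.
Of two independent actions, one is thus invisible and changes neither the label nor the new component.
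Hence, independent actions still commute.
We make the new component adjacent to all others and add it to every bag, which gives width $w+1$.
Let $M_\infty$ be the same system without the counter and its guard.

Let $r$ be the assumed reduction.
If $s$ is one of its states and $(s,q,j)$ is not a deadlock, then $r(s)$, with each visible action replaced by all its copies, is stubborn in $(s,q,j)$.
Condition \textbf{S0} is inherited if $j<J$, and follows from \textbf{I} if $j=J$.
Condition \textbf{S1} follows from the same condition for $r(s)$ and from \textbf{V}.
For \textbf{S2}, we use the old guard if the original action is disabled in $s$, and the new guard otherwise.
So $M_J$ has a stubborn-set reduction $G_J$ with at most $N|Q|(J+1)$ states.

For $J=1,2,4,\dots$, we compute the deadlocks of $M_J$ by Theorem~\ref{thm:main}, and proceed as follows.
\begin{enumerate}
\item If there is a deadlock $(s,q,j)$ with $j<J$ such that $\Aut$ accepts $L(s)^\omega$ from $q$, answer yes.
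\item Otherwise, if no deadlock has counter value $J$, answer no.
\item Otherwise, take an execution $\tau$ that leads to a deadlock with counter value $J$, and regard it as an execution of $M_\infty$.
If it has prefixes $\rho$ and $\rho'$ that lead to the same state, and an accepting event in $\rho'\setminus\rho$, answer yes.
If not, continue with the next $J$.
\end{enumerate}
The last test is an instance of the first item of Lemma~\ref{lem:compare} for each accepting event, applied to two copies of $\tau$.

To prove correctness, define the \emph{sample} of a path as the sequence of labels of the source states of its visible transitions, followed by $L(s)^\omega$ if the path ends in a deadlock $s$.
An infinite path has infinitely many visible transitions, since the system is finite and divergence-free.
Hence, every behaviour is stutter equivalent to the sample of its path.

In step~1, $s$ is a deadlock of the original system, and we obtain an accepted sample.
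In step~3, the prefix $\rho\cap\rho'$ agrees on each set $E_p$ with $\rho$ or with $\rho'$, so it leads to the same state as they do.
The factor between $\rho\cap\rho'$ and $\rho'$ is a reachable cycle of $M_\infty$ with an accepting event, which again gives an accepted sample.
For step~2, suppose that some sample is accepted, and follow its path and an accepting run in $M_J$.
If the counter reaches $J$, we continue with invisible actions until we reach a deadlock with counter value $J$.
If not, the path is finite and step~1 applies.
In neither case do we answer no.

Lastly, we show that the procedure stops once $J>N|Q|$.
As $\tau$ leads to a deadlock of $M_J$, repeated use of \textbf{B1} shows that one of its interleavings is a path of $G_J$.
Two of the $J$ accepting events on this path lead to the same pair $(s,q)$, so the test in step~3 succeeds.
Thus, $J\leq2N|Q|$ throughout, and the time bound follows from Theorem~\ref{thm:main}.
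\qed
\end{proof}

\section{Lower Bound}
\label{sec:lower}
A \emph{decision tree} for an unsatisfiable CNF formula $\varphi$ queries variables until the answers falsify a clause.
Decision trees and tree-like resolution refutations can be converted into each other in polynomial time.
We use a theorem of de Rezende~\cite{deRezende2021}: unless ETH fails, no algorithm finds a tree-like resolution refutation of every unsatisfiable $\varphi$ in time $t^{o(\log t/\log\log t)}$, where $t$ is the size of $\varphi$ plus the size of its smallest such refutation.

\begin{theorem}
\label{thm:lower}
Consider systems of width $0$, and let $t=n+N$, where $N$ is the number of states of the smallest stubborn-set reduction.
Unless ETH fails, no algorithm that runs in time $t^{o(\log t/\log\log t)}$ always returns a stubborn-set reduction or a certificate for the stubborn test.
\end{theorem}
\begin{proof}
We build a system from $\varphi$.
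Each variable $x_i$ is a component with values $\bot$, $0$ and $1$, initially $\bot$.
For $b\in\{0,1\}$, the action $\mathit{set}_{i,b}$ assigns $b$ to $x_i$.
Its guard is $x_i=\bot$, with an empty set $\En$.
Each clause $C$ has a one-valued component, which forms the write set of an action $\mathit{loop}_C$.
For each literal of $C$, this action has the guard $x_i=b$ that falsifies the literal, with $\En(x_i=b)=\{\mathit{set}_{i,b}\}$.
Two actions are dependent if their write sets meet, or if they are $\mathit{loop}_C$ and $\mathit{set}_{i,b}$ and $x_i$ occurs in $C$.
All components are monotone, and the deadlocks are exactly the satisfying assignments.
From now on, let $\varphi$ be unsatisfiable.

If $x_i=\bot$, then $\mathit{set}_{i,0}$ and $\mathit{set}_{i,1}$ form a stubborn set together with the actions $\mathit{loop}_C$ for the clauses $C$ that mention $x_i$.
These loops are disabled.
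If $C$ is falsified, then $\Dep(\mathit{loop}_C)$ is a stubborn set, and $\mathit{loop}_C$ is its only enabled member.
A smallest decision tree therefore yields a stubborn-set reduction with one state for each of its nodes, and $N$ is at most its size.
By the theorem of de Rezende, it now suffices to turn either kind of output into a decision tree in polynomial time.

Consider a stubborn-set reduction.
In a state that falsifies no clause, the selected set contains some enabled $\mathit{set}_{i,b}$ by \textbf{S0}, and also $\mathit{set}_{i,1-b}$ by \textbf{S1}.
We query $x_i$ and continue in the two successors.
Different nodes of the resulting decision tree have different partial assignments, so the tree is no larger than the reduction.

Now consider a certificate.
At a node $x$ that branches on $\mathit{set}_{i,b}$, we query $x_i$, unless its value is already known.
We continue in $x+\mathit{set}_{i,b}$ if the value is $b$, and in $x-\mathit{set}_{i,b}$ otherwise.
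At a node that branches on $\mathit{loop}_C$, we stop, because the answers falsify $C$.
This gives a decision tree, provided that we never reach a closed node $(\sigma,Z)$.

There are no deadlocks.
The set $Z$ contains no loop, and at most one of $\mathit{set}_{i,0}$ and $\mathit{set}_{i,1}$ for each $i$, so the stubborn test fails by \textbf{S0} and \textbf{S1}.
A factor $\beta$ of $\sigma$ consists of pairwise independent assignments.
Any other trace between the same two states consists of the same assignments and at least one loop.
It is greater than $\beta$, since $\prec$ compares the projections on singletons first.
Hence, $\sigma$ is not reducible either.
\qed
\end{proof}

In particular, under ETH, no polynomial-time heuristic for selecting stubborn sets always produces a reduction of size polynomial in $n+N$.

\section{Related Work}
\label{sec:related}
Neele, Valmari and Willemse~\cite{NVW2020,NVW2021} show that the original stubborn set conditions do not preserve LTL$_{-X}$, and they repair them.
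They also observe that implementations compute a correct approximation of these conditions.
Our starting point is such an approximation, and we ask how much of the reduction that it permits can be attained.
The impact of the available choices was studied by Valmari and Hansen~\cite{VH2011}.
They also show that checking the exact semantic conditions is PSPACE-hard, which motivates our use of a blocking test.

The closest work is that of Herbreteau, Larroze-Jardin\'e and Walukiewicz~\cite{HLW2025}.
Their lower bound concerns the smallest transition system that represents all maximal executions, whether or not this property can be checked efficiently.
Theorem~\ref{thm:main} is consistent with it, because our minimum ranges over reductions that a test justifies.
Theorem~\ref{thm:lower} shows that a polynomial guarantee remains out of reach for that minimum as well.
A blocking test is essentially a one-sided approximation of their IFS oracle, with the additional requirements \textbf{B2} and \textbf{B3}.
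Optimal stateless POR~\cite{Abdulla2017,TruSt2022} measures its work by the number of maximal traces, and does not profit from paths that meet.

Several ingredients of our algorithm are known.
Branching on whether an action is executed or put to sleep is used in unfolding-based POR~\cite{Rodriguez2015}.
Discarding an execution in favour of a smaller one is the cut-off principle of unfoldings~\cite{McMillan1992,ERV2002}, where accepting events are also counted to find cycles~\cite{EH2008}.
Replacing factors by smaller ones is known in heuristic search as move pruning~\cite{TK1993,HB2014}, and has been combined with sleep sets~\cite{HAW2015}.
The computation of least cuts in Lemma~\ref{lem:compare} resembles the detection of conjunctive predicates~\cite{GW1994}.
These works do not bound the running time in terms of the best stubborn-set reduction.

The search for trees of small rank is due to Ehrenfeucht and Haussler~\cite{EH1989}.
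Beame and Pitassi~\cite{BP1996} use the same principle to find tree-like resolution refutations in quasi-polynomial time.
Both compete with a \emph{tree} whose leaves can be recognised from the start.
An exploration is a graph whose unfolding may be exponentially larger, or infinite, and the places where its paths meet have to be discovered.
Lemmata~\ref{lem:progress} and~\ref{lem:rounds} provide this step.
For backtracking with caching, Bacchus, Dalmao and Pitassi~\cite{BDP2009} obtain bounds from a branch decomposition of the input.
Our decomposition has a different role: small width does not make verification easy, and is used only to compare two executions.

\section{Conclusion}
\label{sec:conclusion}
For systems of polylogarithmic width, one algorithm matches every selection of stubborn sets and sleep sets, up to a quasi-polynomial.
This covers deadlock detection and, in the absence of divergence, LTL$_{-X}$.
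Under ETH, a superpolynomial overhead cannot be avoided by any method that returns a stubborn-set reduction or one of our certificates.
The algorithm is a complexity result, and we do not claim that it is practical as it stands.

Three restrictions remain.
First, Proposition~\ref{prop:tests} holds for all systems, but we can test reducibility efficiently only when the width is small.
Second, we use a static dependency relation, so the state-dependent commutation allowed by \textbf{D1'} is not covered.
Third, Theorem~\ref{thm:ltl} does not compete with reductions that enforce \textbf{L} dynamically on invisible cycles.
We also do not know whether a stubborn-set reduction of quasi-polynomially optimal size can itself be constructed within the same time bound.

\end{document}
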